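# Gaussian tails and global non-symmetric solutions for the viscous shallow water equations with far-field vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Pan and Zhu proved local existence of classical solutions to the two-dimensional shallow water equations with degenerate viscosity, assuming $\nabla\log\rho_0\in L^6\cap D^1\cap D^2$. We replace this assumption by uniform local Hölder continuity of $\nabla\log\rho_0$, which may now be unbounded, and we work in every dimension. For $\rho_0=e^{-\langle x\rangle^a}$ in the plane, this extends their range $a<2/3$ to $a\le2$. We prove that $2$ is optimal in their velocity class. We also prove global existence of classical solutions for rapidly expanding initial velocities. The global result allows arbitrarily large finite mass and needs no symmetry.

## 1. Introduction

We study the Cauchy problem on $\mathbb R^d$, $d\ge2$, for

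$$\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho(u_t+u\cdot\nabla u)+A\nabla\rho^\gamma=\operatorname{div}\big(\rho\,Q(\nabla u)\big).\tag{1}$$

Here $A>0$, $\gamma>1$, $(\nabla u)_{ij}=\partial_ju_i$, and $Q$ is a linear map on matrices satisfying

$$Q(\zeta\otimes\xi):(\zeta\otimes\xi)\ge\nu|\zeta|^2|\xi|^2$$

for some $\nu>0$. By Plancherel's theorem,

$$\mathcal Q(Z):=\int Q(\nabla Z):\nabla Z\ \ge\ \nu\|\nabla Z\|_{L^2}^2\qquad(Z\in H^1).\tag{2}$$

The main examples are:

- **(L)** $Q(M)=\alpha(M+M^{\top})+\beta(\operatorname{tr}M)I$, with $\alpha>0$ and $\alpha+\beta\ge0$;
- **(SV)** $Q(M)=\alpha M$, with $\alpha>0$.

For $d=\gamma=2$ these include the shallow water models of Gent and of Marche and Bresch–Noble, and the viscous Saint-Venant system.

We write $\psi_0=\nabla\log\rho_0$, $\mathcal Lu=\operatorname{div}Q(\nabla u)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The space $C_b^r$ is the space of $C^r$ functions with finite global $C^r$ norm. All constants may depend on $d,A,\gamma,Q$.

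### Previous results

*Local theory.* For (L) with $d=2$, Li, Pan and Zhu [14, Theorem 1.1] assume

$$\rho_0>0,\qquad \rho_0^{(\gamma-1)/2},\,u_0\in H^3,\qquad \psi_0\in L^6,\qquad \nabla\psi_0\in H^1.\tag{3}$$

They obtain a unique local regular solution with

$$u\in C([0,T];H^3)\cap L^2(0,T;H^4).\tag{4}$$

They also treat (SV). Zhu [20] proved a three-dimensional version at the $H^2$ level. For spherically symmetric data and $\beta=0$, Chen, Zhang and Zhu [4] do not need $\psi_0\in L^6$, but still assume $\nabla\psi_0\in L^2$. For $\rho_0=e^{-\langle x\rangle^a}$ in the plane, [14] requires $a<2/3$ and [4] requires $a<1$.

*Global theory.* For large data, global regular solutions are known in one dimension [2], under spherical symmetry [4, 11], and for axisymmetric flows of positive density in a disk [10]. Without symmetry, there are global strong solutions near a positive constant density [17, 5], which have infinite mass. There are also global weak solutions [18].

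Serre [16] and Grassin [8] constructed global expanding solutions of the Euler equations. Xin and Zhu [19] extended this to viscosities proportional to $\rho^\delta$ with $\delta>1$. Hu, Xin and Yuan [9] treat a spherically symmetric free boundary problem with $\delta=\gamma>1$. System (1) has $\delta=1$. I know of no earlier global existence theorem for its classical solutions that covers a class of non-symmetric finite-mass data stable under perturbation.

### New results

A *solution* on $[0,T]$ is a continuous pair $(\rho,u)$ on $[0,T]\times\mathbb R^d$, with $\rho>0$ and $\nabla u$ bounded, such that on $(0,T]\times\mathbb R^d$:

- $\rho$ is $C^1$ and $\nabla u$ is continuous;
- $u_t,\nabla^2u\in L^2_{\rm loc}$, and (1) holds almost everywhere.

It is *classical* if $u_t$ and $\nabla^2u$ are continuous for $t>0$. The regular solutions of [14] are solutions in this sense. Uniqueness always refers to this whole class. We denote the flow of $u$ by $X(t,y)$.

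**Theorem 1 (local existence).** *Let $\theta_0\in(0,1)$ and $K\ge1$. Suppose that $\rho_0\in C^1$, that $u_0$ is Lipschitz, and that*

$$0<\rho_0\le K,\qquad |\psi_0(x)-\psi_0(y)|\le K|x-y|^{\theta_0}\ \text{ for }|x-y|\le1,\qquad |\nabla u_0|\le Ke^{-|\psi_0|^2/K}.\tag{5}$$

*Then (1) has a unique solution on $[0,T]$, where $T=T(K,\theta_0)>0$, and this solution is classical. If the initial mass and energy are both finite, they stay finite. If $\rho_0,u_0,\nabla u_0\to0$ at infinity, then $(\rho,u)\to0$ at infinity, uniformly in $t$.*

When $\psi_0$ is bounded, the last condition in (5) says only that $u_0$ is Lipschitz. Thus (3) implies (5) by Sobolev embedding, and for such data our solution agrees with that of [14]. When $\psi_0$ is unbounded, every compactly supported Lipschitz velocity is allowed.

**Theorem 2 (the Gaussian is the threshold).** *Let $d=2$, let $Q$ be (SV) or (L) with $\alpha+\beta>0$, and let $\rho_0=e^{-\langle x\rangle^a}$.*

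1. *If $0<a\le2$, then for every $u_0\in C_c^\infty$ there is a local classical solution with $u\in C([0,T];H^j)$ for all $j$.*
2. *If $a>2$ and $u_0=f_0(|x|)x/|x|\in C_c^\infty$, for instance $u_0=0$, then there is no solution satisfying (4) for any $T>0$.*

For the global theorem, use (2) to choose $k_1,k_2>0$ with $k_1k_2\ge\frac12$ and

$$\|\operatorname{div}Z\|_{L^2}\le k_1\mathcal Q(Z)^{1/2},\qquad \|Q(I):\nabla Z\|_{L^2}\le k_2\mathcal Q(Z)^{1/2}.\tag{6}$$

Put $b=\min\{1,d(\gamma-1)\}$ and fix an integer

$$N>\frac d2+2+\frac{2k_1k_2-1}{b}.\tag{7}$$

Since $\|\operatorname{div}Z\|_{L^2}\le\|\nabla Z\|_{L^2}$, we can take $k_1k_2=1$ for (SV). For (L) in the plane we can take $k_1k_2=\max\{\frac12,\frac{2\alpha+2\beta}{2\alpha+\beta}\}<2$. So $N=6$ works for all the shallow water models above.

**Theorem 3 (global existence without symmetry).** *For every $K\ge1$ there are $\lambda_*,C,\sigma>0$ with the following property. Suppose that*

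$$0<\rho_0\le K,\qquad \|\psi_0\|_{C_b^{N-1}}+\|\nabla U\|_{C_b^{N-1}}\le K,$$

$$\operatorname{dist}\big(\operatorname{Spec}\nabla U(y),(-\infty,0]\big)\ge1/K\quad\text{for all }y.$$

*Then for $u_0=\lambda U$ with $\lambda\ge\lambda_*$, system (1) has a unique global classical solution. It satisfies*

$$C^{-1}\rho_0(y)\le(1+\lambda t)^d\rho(t,X(t,y))\le C\rho_0(y),\qquad |u(t,X(t,y))-u_0(y)|\le C,$$

$$\Big|\nabla u-\frac{\lambda}{1+\lambda t}I\Big|\le\frac{C\lambda}{(1+\lambda t)^{1+\sigma}},\qquad |\nabla\log\rho|\le\frac C{1+\lambda t}.$$

*As $t\to\infty$, the function $(1+\lambda t)^d\rho(t,(1+\lambda t)\,\cdot)$ converges locally uniformly to a positive profile. If $\rho_0\in L^1$, it also converges in $L^1$, and the energy stays bounded if it is initially finite.*

For example, in any of the shallow water models take arbitrary $\phi,u_1\in C_b^6(\mathbb R^2)$ and

$$\rho_0=e^{\phi}\langle x\rangle^{-6}\quad\text{or}\quad\rho_0=e^{\phi-\langle x\rangle},\qquad u_0=u_1+\lambda x.$$

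Theorem 3 with $U=x+u_1/\lambda$ gives a global classical solution of finite mass and energy for all large $\lambda$.

As in [8, 19], the velocities in Theorem 3 grow linearly at infinity. Global existence for general $u_0\in H^3$ is not claimed. Also, Theorem 1 does not contain the $H^2$ theories of [4, 20], in which $\nabla u_0$ may be unbounded.

### Methods

Theorem 1 uses a Lagrangian fixed point, as in Danchin [6]. The unbounded drift $\psi_0$ is absorbed by a time-dependent weight modelled on the classical Gaussian weights for parabolic equations [7]. Theorem 2(2) is in the spirit of the maximum principle arguments of [12, 13] for constant viscosity.

In Theorem 3, the expansion produces a term $Q(I)\nabla\log\rho$ that acts as a negative pressure and can amplify high frequencies. We therefore let the top-order energy grow, at a rate independent of $N$, and interpolate it with a decaying sup norm. Schemes of this kind are known in other settings, for example [15].

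## 2. Lagrangian form and uniqueness

For any solution, $X(t,\cdot)$ is a bi-Lipschitz $C^1$ diffeomorphism. Set

$$v=u\circ X,\qquad M=\nabla v,\qquad F=\nabla X=I+\int_0^tM\,ds,\qquad p_0=A\rho_0^{\gamma-1}.$$

The continuity equation is equivalent to $\rho\circ X=\rho_0/\det F$. Changing variables in the weak form of the momentum equation gives

$$\rho_0v_t=\operatorname{div}(\rho_0S[M]),\qquad S[M]=\big(Q(MF^{-1})-p_0(\det F)^{1-\gamma}I\big)F^{-\top}.\tag{8}$$

When $F$ is $C^1$ in $y$, we also have

$$(\nabla\log\rho)\circ X=F^{-\top}(\psi_0-\nabla\log\det F).\tag{9}$$

In Sections 2 and 5, $\|\cdot\|$ denotes the $L^2(\mathbb R^d)$ norm.

**Lemma 4.** *Assume one of the following.*

*(a) $\rho_0$ is bounded and $C^1$, and $|\psi_0|\le C\langle y\rangle$.*

*(b) $d$, $Q$ and $\rho_0$ are as in Theorem 2.*

*Then two solutions with the same data agree up to a time $t_0>0$ that depends only on $\rho_0$ and on a bound for their velocity gradients.*

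*Proof.* Let $z=v^1-v^2$. For $t\le1$,

$$S[M^1]-S[M^2]=Q(\nabla z)+R,\qquad |R(t)|\le Ct|\nabla z(t)|+C\int_0^t|\nabla z|\,ds.$$

Hence, for any weight $\omega\ge0$ that is nonincreasing in time,

$$\int_0^t\|\omega R\|^2ds\le Ct^2\int_0^t\|\omega\nabla z\|^2ds.\tag{10}$$

The function $z$ grows at most linearly, $\nabla z$ is bounded, and our weights decay rapidly. The tests below are therefore justified, in time-integrated form, by inserting a spatial cutoff and removing it.

(a) Take $\omega=e^{-(1+\Lambda t)\langle y\rangle^2}$ for $t\le1/\Lambda$, so that $|\nabla\omega|\le4\langle y\rangle\omega$. Test the difference of the equations (8) with $\omega^2z/\rho_0$. Both $\omega\nabla z$ and $\omega^{-1}\rho_0\nabla(\omega^2z/\rho_0)$ equal $\nabla(\omega z)+O(\langle y\rangle\omega|z|)$. By (2) and Young's inequality,

$$\frac12\frac d{dt}\|\omega z\|^2+\Lambda\|\langle y\rangle\omega z\|^2+\frac\nu2\|\omega\nabla z\|^2\le C\|\omega R\|^2+C\|\langle y\rangle\omega z\|^2,$$

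with $C$ independent of $\Lambda$. Take $\Lambda\ge C$ and integrate. By (10), $z=0$ for small $t$.

(b) Take $\omega=\sqrt{\rho_0}$ and test with $z$. By (10) and Gronwall's inequality, it suffices to show that

$$\int\rho_0\,Q(\nabla z):\nabla z\ge c\|\omega\nabla z\|^2-C\|\omega z\|^2.\tag{11}$$

This is trivial for (SV). For (L) it is a weighted Korn inequality (compare [3]), which we now prove. Pointwise,

$$Q(\nabla z):\nabla z\ge\min\{\alpha,\alpha+\beta\}\big(|\nabla z|^2+\partial_iz_j\,\partial_jz_i\big).$$

Integration by parts, after mollifying $z$, gives

$$\int\rho_0\,\partial_iz_j\,\partial_jz_i=\int\rho_0(\operatorname{div}z+\psi_0\cdot z)^2+\int\rho_0\,z\cdot(\nabla\psi_0)z$$

and

$$0\le\int\rho_0\big|\nabla z+\tfrac12z\otimes\psi_0\big|^2=\int\rho_0\Big(|\nabla z|^2-\big(\tfrac14|\psi_0|^2+\tfrac12\operatorname{div}\psi_0\big)|z|^2\Big).$$

For every $\eta>0$ we have $|\nabla\psi_0|\le\eta|\psi_0|^2+C_\eta$. So the second relation gives

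$$\int\rho_0|\psi_0|^2|z|^2\le C\big(\|\omega\nabla z\|^2+\|\omega z\|^2\big).$$

The first relation, with $\eta$ small, then yields (11). ∎

## 3. Local existence

Call $m:\mathbb R^d\to[1,\infty)$ *admissible with constant $K'$* if

$$\operatorname{Lip}(m)\le K',\qquad |\psi_0|\le K'm,\qquad \rho_0+|\nabla u_0|\le K'e^{-m^2/K'}.$$

Fix $0<\theta<\min\{\theta_0,\frac12\}$, and put

$$\kappa=\frac{1+\theta}2,\qquad \delta=\frac{\min\{1,\gamma-1\}}{2K'}.$$

**Proposition 5.** *Assume the Hölder condition in (5), and let $m$ be admissible. Then (1) has a unique solution on $[0,T]$, where $T=T(K,K',\theta_0)>0$. It is classical, $|F-I|\le\frac12$, and*

$$|\nabla^jv_t|\le C_j\,t^{-\kappa}e^{-\delta m^2/4}\tag{12}$$

*holds for $j=0$. If in addition $\nabla\psi_0\in C_b^\infty$ and $|\nabla^ju_0|\le C_je^{-m^2/K'}$ for all $j\ge1$, then (12) holds for all $j$, on the same time interval.*

### 3.1. Weighted linear estimates

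The fundamental matrix $\Gamma_t$ of $\partial_t-\mathcal L$ satisfies the standard bounds for constant-coefficient parabolic systems [7, Chapter 9]:

$$\int\Gamma_t=I,\qquad |\nabla^j\Gamma_t(z)|\le C_jt^{-(d+j)/2}e^{-c_0|z|^2/t}.\tag{13}$$

Let $\Lambda\ge\max\{1,4\delta^2K'^2/c_0\}$ and $T\le\min\{1,\delta/(2\Lambda)\}$. Define

$$e_t(y)=e^{-(\delta-\Lambda t)m(y)^2},$$

so that $e_0\le e_t\le e^{-\delta m^2/2}$ on $[0,T]$. If $|y'-y|\le|z|$, then $m(y)^2-m(y')^2\le2K'm(y)|z|$. Young's inequality gives, for $0\le s<t\le T$ and $\tau=t-s$,

$$e_s(y')\le e_t(y)\exp\Big(\frac{c_0|z|^2}{2\tau}-\frac\Lambda2\tau\,m(y)^2\Big).\tag{14}$$

Let $B_y$ be the closed unit ball centred at $y$. Set

$$[f]_r=\sup_{0<t\le T,\ y}\frac{t^\kappa\|f(t)\|_{C^r(B_y)}}{e_t(y)},\qquad [f]_*=\sup_{0<t\le T,\ y}\frac{t^\kappa\|f(t)\|_{C^{1+\theta}(B_y)}}{m(y)e_t(y)},$$

and

$$\mathcal If(t)=\nabla\int_0^t\Gamma_{t-s}*f(s)\,ds.$$

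**Lemma 6.** *With $C$ independent of $\Lambda$ and $T$,*

$$[\Gamma_t*g]_{1+\theta}\le C\sup_y\frac{\|g\|_{L^\infty(B_y)}}{e_0(y)},\qquad [\mathcal If]_{1+\theta}\le C[f]_\theta,\qquad [\mathcal If]_{1+\theta}\le C\Lambda^{-1/2}[f]_*.$$

*Proof.* In each estimate, normalise the norm on the right to be $1$.

By (13) and (14), $|\nabla^j\Gamma_t*g|\le Ct^{-j/2}e_t(y)$ on $B_y$ for $j\le2$. Interpolation gives the first estimate.

For the other two we use an elementary fact, proved by splitting the integral at $t/2$. If $0\le\varphi(\tau)\le H/\tau$ and $\int_0^\infty\varphi\le H$, then

$$\int_0^t\varphi(t-s)s^{-\kappa}ds\le CHt^{-\kappa}.\tag{15}$$

Put $G=\Gamma_\tau*f(s)$ with $\tau=t-s$. For $x\in B_y$,

$$|f(s,x-z)-f(s,x)|\le2|z|^\theta\sup_{|y'-y|\le|z|}\|f(s)\|_{C^\theta(B_{y'})}.$$

For $|z|\ge1$ this is clear. For $|z|<1$, both points lie in $B_{y'}$ with $y'=y+|z|(x-y)$. Since $\int\nabla^j\Gamma_\tau=0$ for $j\ge1$, (13) and (14) give

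$$|\nabla^jG|\le Ce_t(y)s^{-\kappa}\tau^{(\theta-j)/2}\quad\text{on }B_y,\qquad j=1,2,3.$$

Integrating the cases $j=1,2$ in $s$ bounds the $C^1$ norm of $\mathcal If$. For $x,x'\in B_y$ at distance $h$,

$$|\nabla^2G(x)-\nabla^2G(x')|\le Ce_t(y)s^{-\kappa}\min\{\tau^{\theta/2-1},\,h\tau^{(\theta-3)/2}\}.$$

The minimum satisfies the hypotheses of (15) with $H=Ch^\theta$. This proves the second estimate.

For the third, use

$$\|\nabla G\|_{C^{1+\theta}(B_y)}\le\int|\nabla\Gamma_\tau(z)|\,\|f(s)\|_{C^{1+\theta}(B_{y-z})}\,dz$$

and $m(y-z)\le m(y)(1+K'|z|)$. By (13) and (14), the right side is at most $Ce_t(y)s^{-\kappa}\varphi(\tau)$, where

$$\varphi(\tau)=\tau^{-1/2}m(y)e^{-\Lambda\tau m(y)^2/2}.$$

Now (15) applies with $H=C\Lambda^{-1/2}$, uniformly in $y$. ∎

### 3.2. Proof of Proposition 5

**Step 1: the fixed point.** We have $\nabla p_0=(\gamma-1)p_0\psi_0$. Admissibility and the choice of $\delta$ therefore give

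$$\|p_0\|_{C^{1+\theta}(B_y)}+\|\nabla u_0\|_{L^\infty(B_y)}\le Ce_0(y).\tag{16}$$

Write $\psi_0=\psi^\sharp+\psi^\flat$, where $\psi^\sharp$ is the mollification of $\psi_0$ at scale $\eta\le1$. Then

$$\|\psi^\flat\|_{C_b^\theta}\le C\eta^{\theta_0-\theta},\qquad \|\psi^\sharp\|_{C^{1+\theta}(B_y)}\le C_\eta m(y).$$

Let $\mathcal N[M]=S[M]-Q(M)$. Equation (8) reads

$$v_t-\mathcal Lv=f,\qquad f:=\operatorname{div}\mathcal N[M]+S[M]\psi_0.$$

We seek a fixed point of

$$\Phi(M)=\Gamma_t*\nabla u_0+\mathcal I\big(\operatorname{div}\mathcal N[M]+S[M]\psi^\flat\big)+\mathcal I\big(S[M]\psi^\sharp\big).$$

We work in the Banach space of matrix fields $M$ such that $M$ and $\nabla M$ are continuous for $t>0$ and $[M]_{1+\theta}<\infty$.

The map $M\mapsto F-I$ is linear, and

$$\|F(t)-I\|_{C_b^{1+\theta}}\le Ct^{1-\kappa}[M]_{1+\theta}.\tag{17}$$

On a ball $[M]_{1+\theta}\le R$ and for small $T$, the functions $F^{-1}$ and $(\det F)^{1-\gamma}$ are thus convergent power series in $F-I$ in the algebra $L^\infty_tC_b^{1+\theta}$. Moreover,

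$$\mathcal N[M]=Q\big(M(F^{-1}-I)\big)F^{-\top}+Q(M)(F^{-\top}-I)-p_0(\det F)^{1-\gamma}F^{-\top}.\tag{18}$$

So $\mathcal N$ is a smooth map on this ball for the norm $[\cdot]_{1+\theta}$. By (16), (17) and $T^\kappa\le T^{1-\kappa}$, its size and its Lipschitz constant are at most $C_RT^{1-\kappa}$. Lemma 6 gives

$$[\Phi(M)]_{1+\theta}\le C_0+\big(C\eta^{\theta_0-\theta}+C_\eta\Lambda^{-1/2}\big)R+C_{R,\eta}T^{1-\kappa},$$

$$\operatorname{Lip}\Phi\le C\eta^{\theta_0-\theta}+C_\eta\Lambda^{-1/2}+C_{R,\eta}T^{1-\kappa}.$$

Take $R=2C_0$. Then choose $\eta$ small, $\Lambda$ large and $T$ small, in that order. Now $\Phi$ maps the ball of radius $R$ into the ball of radius $3R/4$ with Lipschitz constant at most $\frac12$, and $|F-I|\le\frac12$. Let $M$ be the fixed point.

**Step 2: the solution.** We have $\|f(t)\|_{C^\theta(B_y)}\le Ct^{-\kappa}m(y)e_t(y)\le Ct^{-\kappa}$. Hence

$$v=\Gamma_t*u_0+\int_0^t\Gamma_{t-s}*f(s)\,ds$$

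is continuous up to $t=0$ and solves $v_t-\mathcal Lv=f$ classically for $t>0$. It satisfies $\nabla v=M$, and so (12) holds for $j=0$.

We check that $M=\Gamma_t*\nabla u_0+\mathcal If$ is bounded. The bound $|f|\le Ct^{-\kappa}$ and (13) give $|M|\le Ct^{-\theta/2}$. Taking the geometric mean with $|M|\le Ct^{-\kappa}e_t$ gives

$$m|M|\le Ct^{-(1+2\theta)/4}\le Ct^{-1/2}.$$

By (17) and (18), $|\operatorname{div}\mathcal N[M]|\le Ct^{1-2\kappa}\le Ct^{-1/2}$. Thus $|f|\le Ct^{-1/2}$, and a second use of (13) gives $|M|\le C$.

Put $X=y+\int_0^tv\,ds$. Since $|F-I|\le\frac12$, the map $X(t,\cdot)$ is a $C^2$ diffeomorphism. The pair

$$u=v\circ X^{-1},\qquad \rho=(\rho_0/\det F)\circ X^{-1}$$

is a classical solution. At each time $\rho$ is bounded, and $\nabla\log\rho$ grows at most linearly by (9). Applying Lemma 4(a) at the last time up to which another solution agrees with this one proves uniqueness on $[0,T]$.

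**Step 3: higher regularity.** We use Angenent's parameter trick [1]. For small $h\in\mathbb R^d$, replace the triple $(\nabla u_0,p_0,\psi^\flat)$ in $\Phi$ by

$$\big(\nabla u_0(\cdot+h),\ p_0(\cdot+h),\ \psi_0(\cdot+h)-\psi^\sharp\big),$$

keeping $m$ and $\psi^\sharp$ fixed.

Under the additional assumptions, all derivatives of $\nabla u_0$ and $p_0$ are $O(e_0(y))$ on the ball of radius $2$ about $y$. All derivatives of $\psi_0$ of positive order are bounded. So the triple depends smoothly on $h$, in the weighted norms of (16) and in $C_b^\theta$ respectively.

For small $h$ the new maps are uniform contractions of the same ball. Their fixed points $M_h$ therefore depend smoothly on $h$. By Step 2, $M_h$ gives the unique solution with translated data, so $M_h(t,y)=M(t,y+h)$. Differentiating at $h=0$ gives $[\nabla^jM]_{1+\theta}<\infty$ for all $j$. Differentiating (8) now gives (12). ∎

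### 3.3. Proof of Theorem 1

By (5), $|\psi_0(y+h)-\psi_0(y)|\le K(1+|h|)$ for all $h$. Therefore

$$\log K\ge\log\rho_0(y+h)\ge\log\rho_0(y)+\psi_0(y)\cdot h-K(1+2|h|^2).$$

The choice $h=\psi_0(y)/(4K)$ gives

$$\rho_0\le Ke^Ke^{-|\psi_0|^2/(8K)}.$$

Let $\tilde\psi$ be the mollification of $\psi_0$ at scale $1$. Then $\nabla\tilde\psi$ and $\tilde\psi-\psi_0$ are bounded in terms of $K$. So $m=1+|\tilde\psi|$ is admissible with $K'=K'(K)$, and Proposition 5 applies. Finiteness of mass and energy follows from $\rho\circ X=\rho_0/\det F$ and $|v-u_0|\le Ce^{-\delta m^2/4}$.

Suppose that $\rho_0,u_0,\nabla u_0\to0$ at infinity. Choose a $1$-Lipschitz function $m_1\ge0$ that tends to infinity so slowly that $\rho_0+|\nabla u_0|\le2Ke^{-m_1^2}$. Then $\max\{m,m_1\}$ is admissible, with a constant that still depends only on $K$. With this weight, $v\to0$ at infinity uniformly in $t$. Since $X-y$ is bounded, $(\rho,u)\to0$ as well. ∎

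## 4. Proof of Theorem 2

**Part 1.** For $a\le2$, the weight $m=\langle y\rangle^{a/2}$ is Lipschitz. Also $|\psi_0|\le am$, $\rho_0=e^{-m^2}$ and $\nabla\psi_0\in C_b^\infty$. So (12) holds for all $j$. Hence $v$ and $X-y$ are continuous in time with values in the Schwartz space, and so is $u=v\circ X^{-1}$.

**Part 2.** Suppose that a solution satisfying (4) exists. We decrease $T$ whenever necessary.

*Reduction to a scalar equation.* For $O\in O(2)$, the pair $(\rho(t,Ox),O^\top u(t,Ox))$ is a solution with the same data and the same gradient bound. By Lemma 4(b), $\rho$ is radial and $u=f(t,r)x/r$, where $r=|x|$.

Since $u\in C([0,T];H^3)$, the functions $f$ and $f_r$ are bounded. By the one-dimensional Sobolev embedding, $f,f_r,f_{rr}$ are continuous on $[0,T]\times(0,\infty)$.

Since $\nabla^2u\in L^1(0,T;C_b)$, the field $\nabla F$ is bounded and continuous. We may assume $|F^{-\top}-I|\le\frac12$ and $|X-y|\le1$. By (9), $\psi:=\partial_r\log\rho$ is continuous, and $\psi\le-cr^{a-1}$ for large $r$, uniformly in $t$.

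Put $\bar\nu=2\alpha+\beta$ and $k=\beta/\bar\nu$ for (L). Put $\bar\nu=\alpha$ and $k=0$ for (SV). In both cases $|k|<1$. The momentum equation is

$$f_t+ff_r=\bar\nu\Big(f_{rr}+\frac{f_r}r-\frac f{r^2}\Big)+\bar\nu\psi\Big(f_r+\frac{kf}r\Big)-A\gamma\rho^{\gamma-1}\psi.$$

In particular, $f_t$ is continuous up to $t=0$ for $r>0$. The function $g=r^kf$ satisfies

$$\mathcal Pg:=g_t-\bar\nu g_{rr}+Bg_r=c_1g+P,\tag{19}$$

where

$$B=-\bar\nu\Big(\psi+\frac{1-2k}r\Big),\qquad c_1=\frac{\bar\nu(k^2-1)}{r^2}-f_r,\qquad P=-A\gamma r^k\rho^{\gamma-1}\psi.$$

Choose $R_0\ge1$ beyond the support of $u_0$, and so large that $B\ge c_2r^{a-1}$ with $c_2>0$ and $P>0$ for $r\ge R_0$. In this region $c_1$ is bounded.

On half-strips contained in $\{r\ge R_0\}$, the minimum principle holds for $\mathcal P$ and for $\mathcal P-c_1$ among functions of at most linear growth. Indeed, since $B\ge0$, the function $e^{Ct}r^2$ is a strict supersolution for large $C$, and one can add an arbitrarily small multiple of it.

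*Positivity.* We have $g(0,r)=0$ for $r\ge R_0$, and $g_t(0,R_0)=P(0,R_0)>0$. So $g(t,R_0)\ge0$ on $[0,T]$ for small $T$. The minimum principle gives $g\ge0$ for $r\ge R_0$.

In fact $g>0$ for $t>0$ and $r>R_0$. At a zero we would have $g_t\le0$, $g_r=0$ and $g_{rr}\ge0$, which contradicts (19).

*Propagation to infinity.* Let $G=e^{C_1t}g$, where $C_1=\sup_{r\ge R_0}|c_1|$. Then $\mathcal PG\ge0$. Because $a>2$, there is $R_1>R_0$ such that

$$\zeta(r):=c_2^{-1}\int_{R_1}^r\tau^{1-a}\,d\tau\le T/4\qquad(r\ge R_1).$$

For $\eta>0$, the function $\phi=\eta\,(t-T/2-\zeta(r))$ satisfies

$$\mathcal P\phi=\eta(1+\bar\nu\zeta''-B\zeta')\le0.$$

At $t=T/2$ we have $\phi\le0\le G$. For small $\eta$ we also have $\phi\le G$ on $[T/2,T]\times\{R_1\}$. Comparison gives $G(T,r)\ge\eta T/4$ for all $r\ge R_1$.

Thus $f(T,r)\ge cr^{-k}\ge c/r$ for large $r$. This contradicts $u(T)\in L^2(\mathbb R^2)$. ∎

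## 5. Proof of Theorem 3

Constants in this section depend on $K$ and $N$, but not on time or on $\lambda\ge1$.

We first assume that $\psi_0,\nabla U\in C_b^\infty$. Apply Proposition 5 with $m=1$. It gives a smooth local solution for which all space derivatives of $u$ and $\log\rho$ of positive order are bounded. By the dependence of $T$ in that proposition, the solution continues in this class as long as

$$\rho,\quad\nabla u,\quad\nabla\log\rho,\quad\nabla^2\log\rho\quad\text{remain bounded.}\tag{20}$$

### Step 1: expanding variables

Put $\varepsilon=1/\lambda$, $s=\log(1+\lambda t)$ and $\xi=e^{-s}x$. Define $V$ and $\ell$ by

$$u=\lambda\big(\xi+V(s,\xi)\big),\qquad \rho=(1+\lambda t)^{-d}e^{\ell(s,\xi)}.$$

With $D=\partial_s+V\cdot\nabla$, system (1) becomes

$$D\ell+\operatorname{div}V=0,\qquad DV+V+p\nabla\ell=\mu\big(\mathcal LV+Q(I+\nabla V)\nabla\ell\big),\tag{21}$$

where

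$$\mu=\varepsilon e^{-s},\qquad p=A\gamma\varepsilon^2e^{-d(\gamma-1)s}e^{(\gamma-1)\ell}.$$

Let $\Xi_s$ be the flow of $V$, so that $X=e^s\Xi_s$.

By the spectral hypothesis, the eigenvalues of $(1-\tau)I+\tau\nabla U$ are bounded away from zero, uniformly for $\tau\in[0,1]$. These matrices are also bounded, so

$$\big|\big((1-\tau)I+\tau\nabla U\big)^{-1}\big|\le C.\tag{22}$$

This is our only use of the spectral hypothesis.

Hadamard's theorem states that a $C^1$ map of $\mathbb R^d$ with uniformly bounded inverse Jacobian matrix is a diffeomorphism. It applies to $Y_s(y)=e^{-s}y+(1-e^{-s})U(y)$. Define $\bar V$ by

$$\bar V(s,Y_s(y))=e^{-s}(U(y)-y).$$

This is the Burgers flow used in [8, 16], written in our variables. It satisfies

$$\bar V_s+\bar V\cdot\nabla\bar V+\bar V=0,\qquad \bar V(0)=V(0),\qquad \|\nabla\bar V(s)\|_{C_b^{N-1}}\le Ce^{-s}.\tag{23}$$

The last bound follows from $(\nabla\bar V)\circ Y_s=e^{-s}(\nabla U-I)(\nabla Y_s)^{-1}$, (22) and the chain rule.

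Let $\vartheta=2/(N-d/2)\in(0,1)$. Condition (7) is equivalent to $(1-\vartheta)b>\vartheta(k_1k_2-\frac12)$. We can therefore fix $\eta\in(0,1)$, $b'\in(0,b)$ and $\sigma\in(0,b/2]$ such that

$$g:=\frac{k_1k_2}{1-\eta}-\frac12>0,\qquad (1-\vartheta)b'-\vartheta g\ge\sigma.\tag{24}$$

Let $w=V-\bar V$. In Steps 2 and 3 we work on an interval $[0,s_1]$ on which

$$\|w(s)\|_{C_b^2}\le e^{-\sigma s}.\tag{25}$$

### Step 2: pointwise bounds

By (23) and (25), $\|\nabla V\|_{C_b^1}\le Ce^{-\sigma s}$. Integrate the equations

$$D\ell=-\operatorname{div}V,\qquad D\nabla\ell=-(\nabla V)^\top\nabla\ell-\nabla\operatorname{div}V$$

along trajectories. We obtain

$$\|\nabla V\|_{C_b^1}\le Ce^{-\sigma s},\qquad |\ell(s,\Xi_s(y))-\log\rho_0(y)|\le C,\qquad |\nabla\ell|\le C.\tag{26}$$

Put $k=k_2/k_1$ and $q=p+k\mu$. Since $Dp=-(\gamma-1)(d+\operatorname{div}V)p$, we have

$$q\le C\varepsilon e^{-bs}\le Ce^{-2\sigma s},\qquad |\nabla p|\le Cp,\qquad Dq\le-k\mu+Ce^{-\sigma s}q.\tag{27}$$

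In particular, at each time $q$ varies by at most a fixed factor on every unit cube. Equation (21) now gives

$$|DV+V|\le C\varepsilon e^{-bs}.\tag{28}$$

By (23), $Dw+w+w\cdot\nabla\bar V=DV+V$ and $w(0)=0$. Gronwall's inequality along trajectories yields

$$\|w(s)\|_{L^\infty}\le C\varepsilon\int_0^se^{-(s-s')}e^{-bs'}ds'\le C\varepsilon e^{-b's}.\tag{29}$$

### Step 3: the top-order energy

Let $\partial=\partial_i\partial'$ be a spatial derivative of order $N$, and put $W=\partial V$ and $L=\partial\ell$. Differentiating (21) gives

$$DL+\operatorname{div}W=r_1,$$

$$DW+W+p\nabla L=\mu\big(\mathcal LW+Q(I)\nabla L+\partial_ir_3\big)+r_2,$$

where

$$r_1=-[\partial,V\cdot\nabla]\ell,\qquad r_2=-[\partial,V\cdot\nabla]V-[\partial,p]\nabla\ell,\qquad r_3=\partial'\big(Q(\nabla V)\nabla\ell\big).$$

We use two standard inequalities on a unit cube $\mathcal C$. The first is

$$\|f\|_{H^{N-1}(\mathcal C)}\le C\big(\|f\|_{L^\infty}+\|\nabla^{N-1}f\|_{L^2(\mathcal C)}\big).$$

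The second is Moser's inequality: for multi-indices with $\sum|n_j|\le N-1$,

$$\Big\|\prod_j\partial^{n_j}f_j\Big\|_{L^2(\mathcal C)}\le C\sum_j\|f_j\|_{H^{N-1}(\mathcal C)}\prod_{j'\ne j}\|f_{j'}\|_{L^\infty}.$$

The terms $r_1$, $r_3$ and $[\partial,V\cdot\nabla]V$ are sums of such products with two factors, taken from $\nabla V$ and $\nabla\ell$. The term $[\partial,p]\nabla\ell$ is $p$ times a sum of such products with all factors taken from $\nabla\ell$. Put

$$a_{\mathcal C}=1+\|\nabla^NV\|_{L^2(\mathcal C)},\qquad l_{\mathcal C}=1+\|\nabla^N\ell\|_{L^2(\mathcal C)}.$$

Then (26) gives

$$\|r_1\|_{L^2(\mathcal C)}+\|r_3\|_{L^2(\mathcal C)}\le C\big(a_{\mathcal C}+e^{-\sigma s}l_{\mathcal C}\big),\qquad \|r_2\|_{L^2(\mathcal C)}\le C\Big(e^{-\sigma s}a_{\mathcal C}+l_{\mathcal C}\sup_{\mathcal C}p\Big).\tag{30}$$

Fix $y_0\in\mathbb R^d$ and use the moving weight $\chi=\langle\xi-\Xi_s(y_0)\rangle^{-d-1}$. We have $D\chi=(V(s,\xi)-V(s,\Xi_s(y_0)))\cdot\nabla\chi$. Hence

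$$|\nabla\chi|\le C\chi,\qquad |D\chi|\le Ce^{-\sigma s}\chi.$$

Define

$$E(s)=1+\sum_{\partial}\int\chi^2\big(|W|^2+qL^2\big),$$

where the sum runs over all derivatives of order $N$. This is finite because the derivatives are bounded, and $E(0)\le C$. Summing the weighted squares of (30) over a tiling by unit cubes and using (27), we get

$$\|\chi\sqrt q\,r_1\|+\|\chi r_2\|+\|\chi\sqrt q\,r_3\|\le Ce^{-\sigma s}E^{1/2}.\tag{31}$$

For each $\partial$, the energy identity is

$$\frac12\frac d{ds}\int\chi^2(|W|^2+qL^2)+\|\chi W\|^2=J_1+J_2+J_3+J_4,$$

where

$$J_1=\frac12\int\big(D(\chi^2)+\chi^2\operatorname{div}V\big)(|W|^2+qL^2)+\int\chi^2(W\cdot r_2+qLr_1),$$

$$J_2=-\int\chi^2p\operatorname{div}(LW),\qquad J_3=\frac12\int\chi^2L^2Dq,$$

$$J_4=\mu\int\chi^2\Big(W\cdot\big(\mathcal LW+Q(I)\nabla L+\partial_ir_3\big)-kL\operatorname{div}W\Big).$$

By (26) and (31), $J_1\le Ce^{-\sigma s}E$. Integrating by parts in $J_2$ and using (27), we find

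$$J_2\le C\int\chi^2p|L||W|\le Ce^{-\sigma s}E,\qquad J_3\le-\tfrac12k\mu\|\chi L\|^2+Ce^{-\sigma s}E.$$

For $J_4$, put $Z=\chi W$. Both $\chi\nabla W$ and $\chi^{-1}\nabla(\chi^2W)$ equal $\nabla Z+O(|Z|)$. Integrate the first three terms by parts, and use (6) together with $kk_1=k_2$. This gives

$$\begin{aligned}\mu^{-1}J_4\le{}&-\mathcal Q(Z)+2k_2\|\chi L\|\,\mathcal Q(Z)^{1/2}\\&+C\big(\|Z\|+\|\chi r_3\|\big)\big(\|\nabla Z\|+\|Z\|\big)+C\|Z\|\,\|\chi L\|.\end{aligned}$$

The first line is at most

$$-\eta\,\mathcal Q(Z)+\frac{k_2^2}{1-\eta}\|\chi L\|^2.$$

By (2) and Young's inequality, the term $-\eta\mathcal Q(Z)$ absorbs $\|\nabla Z\|$ in the second line. What remains is controlled by (27) and (31):

$$\mu\big(\|Z\|^2+\|\chi r_3\|^2+\|Z\|\,\|\chi L\|\big)\le Ce^{-\sigma s}E.$$

Since $k_2^2=k_1k_2k$, we conclude that

$$J_3+J_4\le g\,k\mu\|\chi L\|^2+Ce^{-\sigma s}E.$$

Sum over $\partial$ and use $k\mu\le q$. We obtain $E'\le(2g+Ce^{-\sigma s})E$, so $E\le Ce^{2gs}$. The point $y_0$ is arbitrary and $\Xi_s$ is onto. Therefore

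$$\sup_{\mathcal C}\Big(\|\nabla^NV\|_{L^2(\mathcal C)}+\sqrt\mu\,\|\nabla^N\ell\|_{L^2(\mathcal C)}\Big)\le Ce^{gs}.\tag{32}$$

### Step 4: closing the argument

The Gagliardo–Nirenberg inequality on a unit cube states that

$$\|w\|_{C^2(\mathcal C)}\le C\|w\|_{L^\infty}^{1-\vartheta}\big(\|w\|_{L^\infty}+\|\nabla^Nw\|_{L^2(\mathcal C)}\big)^{\vartheta}.$$

By (23), (24), (29) and (32),

$$\|w(s)\|_{C_b^2}\le C\varepsilon^{1-\vartheta}e^{-((1-\vartheta)b'-\vartheta g)s}\le\tfrac12e^{-\sigma s},$$

provided $\lambda\ge\lambda_*(K)$. This improves (25).

On compact subintervals of the interval of existence, the equation for $w$ shows that $w$ and $D\nabla^jw$, $j\le2$, are bounded. So $\|w(s)\|_{C_b^2}$ is continuous in $s$. It vanishes at $s=0$. Hence (25) holds throughout the interval of existence.

By (26), (32) and Sobolev embedding, the quantities in (20) are bounded on every bounded time interval. The solution is therefore global.

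### Step 5: finite regularity and asymptotics

For general data, fix $\lambda$ and mollify $\log\rho_0$ and $U$. The upper bound for $\rho_0$ and the $C_b^{N-1}$ bounds are preserved. So is (22), with twice the constant, because the mollified gradients of $U$ converge uniformly.

The resulting pairs $(\ell,V)$ are bounded in $H^N_{\rm loc}$, uniformly on bounded time intervals. Their time derivatives are locally bounded by (21). Since $N>d/2+2$, the Arzelà–Ascoli theorem gives a subsequence converging in $C_{\rm loc}([0,\infty);C^2_{\rm loc})$. The limit is a global classical solution satisfying (26) and (28). It is unique by Lemma 4(a), applied at the last time of agreement.

In the original variables, (26) gives the stated bounds for $\rho$, $\nabla u$ and $\nabla\log\rho$. Since $D(\xi+V)=V+DV$, (28) gives

$$|u(t,X(t,y))-u_0(y)|\le C\lambda\varepsilon=C.$$

These bounds show that the energy stays bounded when the initial mass and energy are finite.

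Finally, (28) implies

$$|\partial_s\Xi_s(y)|\le C\big(1+|U(y)-y|\big)e^{-b's}.$$

So $\Xi_s$ converges locally uniformly to a map $\Xi_\infty$. By (26), $\nabla\Xi_s$ converges uniformly and has uniformly bounded inverse. Thus $\Xi_\infty$ is a $C^1$ diffeomorphism, and

$$e^{\ell(s)}=\frac{\rho_0}{\det\nabla\Xi_s}\circ\Xi_s^{-1}\ \longrightarrow\ \frac{\rho_0}{\det\nabla\Xi_\infty}\circ\Xi_\infty^{-1}$$

locally uniformly. If $\rho_0\in L^1$, all these functions have integral $\int\rho_0$, and Scheffé's lemma gives convergence in $L^1$. ∎
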